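\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\ex{\mathrm{ex}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Janzer's theorem on the Tur\'an number of $3$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2021, Janzer refuted a conjecture of Erd\H os and Simonovits by showing that for every $\eps>0$ some $3$-regular bipartite graph $H$ satisfies $\ex(n,H)=O(n^{4/3+\eps})$. We give a short, self-contained proof of this theorem. It applies to the same graphs and gives a slightly better exponent for them.
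\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest size of an $n$-vertex graph that is $H$-free, that is, has no subgraph isomorphic to $H$. When $H$ is bipartite, even its order of magnitude is rarely known, and much effort has gone into relating it to the degrees of $H$. Recall that $H$ is $2$-degenerate if it has no subgraph of minimum degree at least $3$. The following characterization was proposed in 1981.

\begin{conjecture}[Erd\H os--Simonovits \cite{Erd81}] \label{conj:ES}
A bipartite graph $H$ satisfies $\ex(n,H)=O(n^{3/2})$ precisely when it is $2$-degenerate.
\end{conjecture}

Janzer showed that minimum degree $3$ is compatible with a far smaller Tur\'an number.

\begin{theorem}[Janzer \cite{Jan}] \label{thm:janzer}
For every $\eps>0$, some $3$-regular bipartite graph $H$ satisfies $\ex(n,H)=O(n^{4/3+\eps})$.
\end{theorem}

The constant $4/3$ cannot be lowered, as one sees by deleting edges from a random graph.

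Other disproofs of Conjecture \ref{conj:ES} have since appeared. Gao, Janzer, Liu and Xu \cite{GJLX} proved that the prism over an even cycle of length at least $8$ has Tur\'an number $\Theta(n^{3/2})$. Dong, Gao and Liu \cite{DGL} used a gluing argument to show that the two implications in the conjecture cannot both hold, and Dong \cite{Dong} made this argument very short. The implication left open by Theorem \ref{thm:janzer} was refuted in \cite{OpenAI}. None of these arguments gives Theorem \ref{thm:janzer}, and the purpose of this paper is to prove that theorem simply. We work with hexagonal tilings of the torus.

\begin{definition}
Let $m\geq 4$ be even and let $\ell\geq 2$. The graph $T_{m,\ell}$ has vertex set $\ZZ_m\times \ZZ_{2\ell}$. Each vertex $(i,j)$ is joined to $(i,j+1)$, and it is joined to $(i+1,j)$ if $i+j$ is even. We call $\ZZ_m\times\{j\}$ the $j$th \emph{column}. See Figure \ref{fig:torus}.
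\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \i in {0,...,3} {\draw (-0.5,\i)--(5.5,\i);}
\foreach \j in {0,2,4} {\draw (\j,0)--(\j,1) (\j,2)--(\j,3);}
\foreach \j in {1,3,5} {\draw (\j,-0.5)--(\j,0) (\j,1)--(\j,2) (\j,3)--(\j,3.5);}
\draw[line width=2pt] (1,-0.5)--(1,0)--(0,0)--(0,1)--(1,1)--(1,2)--(0,2)--(0,3)--(1,3)--(1,3.5);
\foreach \i in {0,...,3} {\foreach \j in {0,...,5} {\fill (\j,\i) circle (3.5pt);}}
\end{tikzpicture}
\caption{The graph $T_{4,3}$, with opposite sides identified. Columns $0$ and $1$ induce the bold cycle.}
\label{fig:torus}
\end{figure}

The graph $T_{m,\ell}$ is $3$-regular, and the parity of $i+j$ gives a bipartition. Choosing $m$ large and then $\ell$ much larger, we obtain Theorem \ref{thm:janzer} from the following bound.

\begin{theorem} \label{thm:main}
For every even $m\geq 4$ and every $\ell\geq 2$, we have $\ex(n,T_{m,\ell})=O\big(n^{\frac43+\frac{2}{3m}+\frac{2m}{3\ell}}\big)$.
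\end{theorem}

This also contains the explicit form of Janzer's result. His graph $H_{k,\ell}$ has vertices $x_{i,j}$ for $1\leq i\leq 4k$ and $j\in\ZZ_{2\ell}$, and its edges are the pairs of the form $x_{2i-1,j}x_{2i,j}$, $x_{2i,j}x_{2i+1,j\pm1}$, $x_{1,j}x_{1,j+1}$ and $x_{4k,j}x_{4k,j+1}$. The map
$$x_{2i-1,j}\mapsto\big((-1)^{i+j+1}(i-1),\,j\big),\qquad x_{2i,j}\mapsto\big((-1)^{i+j+1}i,\,j\big)$$
is an isomorphism from $H_{k,\ell}$ to $T_{4k,\ell}$. For $0<\eps<1/6$, $k\geq 1/\eps$ and $\ell\geq 16k/\eps$, Janzer \cite[Theorem 1.6]{Jan} proves $\ex(n,H_{k,\ell})=O(n^{4/3+\eps})$. In the same range, Theorem \ref{thm:main} gives $O(n^{4/3+\eps/3})$.

\subsection{Overview of the proof}

Let $G$ be a $T_{m,\ell}$-free graph on $n$ vertices with all degrees about $d$. Everything rests on one inequality, Lemma \ref{lem:load}, which holds for arbitrary weights on the closed walks of length $2m$ in $G$. Informally, it says that if we erase two consecutive vertices from a walk chosen according to the weights, then the rest of the walk allows us to guess one of them with probability $\Omega(n^{-m/\ell})$.

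There are at least about $d^{2m}$ closed walks, and erasing two consecutive vertices leaves only about $nd^{2m-3}$ possibilities. Thus the erased pair typically has at least about $d^3/n$ possible values. If codegrees are small, then few of these values share a vertex, and the inequality shows that $d^3$ cannot be much larger than $n$. The difficulty is to deal with large codegrees.

For this we apply the same inequality to closed walks $x_1y_1\dots x_my_m$ in which all the $x_i$ lie in one neighbourhood, each pair $x_i,x_{i+1}$ has large codegree, and $y_i$ is a \emph{uniformly random} common neighbour of that pair. A direct computation then shows that pairs of large codegree are sparse in every neighbourhood. So at least half of the closed walks in $G$ avoid them, and the previous paragraph applies.

Several ideas are taken from \cite{Jan}: viewing the torus as a cycle in an auxiliary graph of matchings, resampling two consecutive vertices, and looking inside a neighbourhood when codegrees are large. That proof splits into two cases according to the number of $4$-cycles. It uses iterative deletion of edges and of cycles, dyadic pigeonholing, supersaturation of even cycles, and four lemmas taken or adapted from \cite{JanRainbow}. We need none of these. The main new point is the weighting above, which puts no condition on the $y_i$ and does not require the $4$-cycles to be evenly distributed. (Reciprocals of codegrees have served as weights in other Tur\'an problems; see \cite{GJLX}.) The other is a normalization that replaces the deletion of cycles. Further sources are credited where they are used.

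\section{The proof of Theorem \ref{thm:main}}

\textbf{Notation and terminology.} We fix $m$ and $\ell$, on which implicit constants may depend, and write $T=T_{m,\ell}$. Columns $0$ and $1$ of $T$ induce a cycle $Z$ of length $2m$. A \emph{closed walk} in $G$ always means a homomorphism $z\colon Z\to G$, and we list its values in cyclic order as $z_1,\dots,z_{2m}$. We write $d(x,y)$ for the number of common neighbours of $x$ and $y$, so that $d(x,x)$ is the degree of $x$. The maximum degree is denoted by $\Delta(G)$.

For a real symmetric $N\times N$ matrix $S$, let $\|S\|$ be the largest absolute value of an eigenvalue. Thus the entries of $S^r$ sum to at most $N\|S\|^r$, and $\tr S^r\geq\|S\|^r$ when $r$ is even. We write $\lambda(G)$ for the norm of the adjacency matrix of $G$, which is at least the average degree.

\subsection{Preliminaries}

The first lemma is a matrix form of the comparison between cycle counts used in \cite{JanRainbow}.

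\begin{lemma} \label{lem:trace}
If $Q$ and $S\neq0$ are real symmetric $N\times N$ matrices and $r\geq 2$ is an integer, then
$$\tr(QS^{2r-2})\leq N^{1/r}\frac{\|Q\|}{\|S\|^2}\tr S^{2r}.$$
\end{lemma}

\begin{proof}
Computing in an orthonormal eigenbasis of $S$ shows that $\tr(QS^{2r-2})\leq\|Q\|\tr S^{2r-2}$. By H\"older's inequality, $\tr S^{2r-2}\leq N^{1/r}(\tr S^{2r})^{1-1/r}$. Finally, $(\tr S^{2r})^{1/r}\geq\|S\|^2$.
\end{proof}

The second is a weak form of the regularization lemma of Erd\H os and Simonovits \cite{ES70}. We include the standard argument.

\begin{lemma} \label{lem:reg}
Let $\beta\geq4/3$ and $K=2^{12}$. If $\ex(n,T)$ is not $O(n^\beta)$, then for every $C\geq K$ there are $n$ and a $T$-free $n$-vertex graph $G$ with $\lambda(G)\geq Cn^{\beta-1}$ and $\Delta(G)\leq K\lambda(G)$.
\end{lemma}

\begin{proof}
Take the least $n$ for which some $T$-free $n$-vertex graph has $e>Cn^\beta$ edges. Then $n>C$. Split its vertices as evenly as possible into $r=2^{11}$ parts $V_1,\dots,V_r$, with $V_1$ consisting of $\lceil n/r\rceil$ vertices of highest degree. Applying the minimality of $n$ to the sets $V_1\cup V_i$, we see that at most $rC(4n/r)^\beta\leq\frac12Cn^\beta$ edges meet $V_1$. Deleting these edges leaves a graph $G$ with $\lambda(G)\geq e/n$ and $\Delta(G)\leq 2e/|V_1|\leq Ke/n$.
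\end{proof}

\subsection{The key definition and deducing the main result}

\begin{definition}
Let $e$ be an edge of $Z$. Call two closed walks in $G$ equivalent if they agree outside the two ends of $e$. The equivalence classes are the \emph{fibres at $e$}. Given non-negative weights $w(z)$ on the closed walks, the \emph{load} of a fibre $F$ at $e$ is
$$L(F)=\max_{u\in V(G)}\ \sum_{z\in F:\ u\in z(e)}w(z).$$
\end{definition}

We need two lemmas, which are proved in Subsections \ref{sec:load} and \ref{sec:heavy}. In both, $G$ is a $T$-free graph on $n$ vertices, $\Delta=\Delta(G)$ and
$$\tau=17\ell^2m\,n^{m/\ell}.$$

\begin{lemma} \label{lem:load}
For any non-negative weights on the closed walks in $G$, we have
$$\sum_z w(z)\leq\tau\sum_F L(F),$$
where $F$ runs over the fibres at all $2m$ edges of $Z$.
\end{lemma}

\begin{lemma} \label{lem:heavy}
Let $s>0$. For $x,x'\in V(G)$, let $Q(x,x')=d(x,x')$ if $d(x,x')>s$, and let $Q(x,x')=0$ otherwise. Then $\|Q\|\leq2\Delta^2\sqrt{m\tau/s}$.
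\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a $T$-free $n$-vertex graph with adjacency matrix $A\neq0$, let $\lambda=\|A\|$, and suppose that $\Delta\leq K\lambda$. By Lemma \ref{lem:reg}, it is enough to show that $\lambda^3=O(n^{1+2/m+2m/\ell})$.

Put $s=64K^4m^3\tau n^{2/m}$ and define $Q$ as in Lemma \ref{lem:heavy}. There are $\tr A^{2m}$ closed walks. By Lemmas \ref{lem:trace} and \ref{lem:heavy}, for each $i$ the number of them with $d(z_i,z_{i+2})>s$ is
$$\tr(QA^{2m-2})\leq 2K^2n^{1/m}\sqrt{m\tau/s}\,\tr A^{2m}=\frac{1}{4m}\tr A^{2m}.$$
Hence at least $\frac12\tr A^{2m}\geq\frac12\lambda^{2m}$ closed walks satisfy $d(z_i,z_{i+2})\leq s$ for all $i$. Give these weight $1$ and all others weight $0$.

Among the walks of weight $1$ in a fibre, prescribing one of the two free vertices leaves at most $s$ choices for the other. So every load is at most $2s$. A fibre at a given edge is determined by a walk of length $2m-3$, so there are at most $2mn\lambda^{2m-3}$ fibres in all. Lemma \ref{lem:load} now gives
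$$\tfrac12\lambda^{2m}\leq\tau\cdot2s\cdot2mn\lambda^{2m-3}.$$
Therefore $\lambda^3\leq8m\tau sn=O(n^{1+2/m+2m/\ell})$.
\end{proof}

\subsection{Finding the torus: the proof of Lemma \ref{lem:load}} \label{sec:load}

We begin with a weighted relative of the results on conflict-free cycles in \cite{JanRainbow}. The reduction to conflicts at distance two follows Kim, Lee, Liu and Tran \cite{KLLT} and Janzer and Sudakov \cite{JS}. The idea of adding a term to the degrees before normalizing, instead of pruning, is adapted from Hsieh, Kothari and Mohanty \cite{HKM}.

\begin{lemma} \label{lem:disjoint}
Let $M$ be a symmetric non-negative $N\times N$ matrix. Suppose that each index $a$ carries a set $V_a$ of size at most $m$, and that $M(a,b)=0$ whenever $V_a\cap V_b\neq\emptyset$. Put
$$\rho(a)=\max_u\sum_{b:\ u\in V_b}M(a,b)\qquad\text{and}\qquad t=16\ell^2mN^{1/\ell}.$$
If $\sum_{a,b}M(a,b)>t\sum_a\rho(a)$, then there is a cyclic sequence $(a^j)_{j\in\ZZ_{2\ell}}$ of indices such that $M(a^j,a^{j+1})>0$ for all $j$ and the sets $V_{a^j}$ are pairwise disjoint.
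\end{lemma}

\begin{proof}
Discard the indices whose rows are zero, and define
$$W(a)=t\rho(a)+\sum_bM(a,b),\qquad P(a,b)=\frac{M(a,b)}{W(a)},\qquad S(a,b)=\frac{M(a,b)}{\sqrt{W(a)W(b)}}.$$
Testing $S$ on the vector $\sqrt W$ gives $\|S\|\geq\sum_{a,b}M(a,b)/\sum_aW(a)\geq1/2$.

Give each cyclic sequence the weight $\prod_jS(a^j,a^{j+1})$, so that the total weight is $\tr S^{2\ell}>0$. For two fixed positions that are $j$ steps apart, the sequences in which the corresponding sets intersect have total weight at most
$$B_j=\sum_{a,c}|V_a\cap V_c|\,S^j(a,c)\,S^{2\ell-j}(a,c).$$
By assumption, $B_1=B_{2\ell-1}=0$. Let $(\phi_p)$ be an orthonormal eigenbasis of $S$, with eigenvalues $\mu_p$. Substituting $S^j(a,c)=\sum_p\mu_p^j\phi_p(a)\phi_p(c)$, we get
$$B_j=\sum_{p,q}\gamma_{pq}\,\mu_p^j\mu_q^{2\ell-j},\qquad\text{where}\quad\gamma_{pq}=\gamma_{qp}=\sum_u\Big(\sum_{a:\ u\in V_a}\phi_p(a)\phi_q(a)\Big)^2\geq0.$$
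For $2\leq j\leq2\ell-2$ we have $\mu_p^j\mu_q^{2\ell-j}\leq\mu_p^2\mu_q^{2\ell-2}+\mu_p^{2\ell-2}\mu_q^2$, and hence $B_j\leq2B_2$.

Now $B_2=\tr(RS^{2\ell-2})$, where $R(a,c)=|V_a\cap V_c|\,S^2(a,c)$. The symmetric matrix $R$ is conjugate, by a diagonal matrix, to the non-negative matrix with entries $|V_a\cap V_c|\,P^2(a,c)$. The latter has row sums
$$\sum_{u\in V_a}\sum_bP(a,b)\sum_{c:\ u\in V_c}P(b,c)\leq\frac mt,$$
because the innermost sum is at most $\rho(b)/W(b)\leq1/t$ and $\sum_bP(a,b)\leq1$. Thus $\|R\|\leq m/t$, and Lemma \ref{lem:trace} gives $B_2\leq\frac{1}{4\ell^2}\tr S^{2\ell}$. The sequences containing two intersecting sets therefore weigh at most $\binom{2\ell}{2}\cdot2B_2<\tr S^{2\ell}$, so some sequence of positive weight has pairwise disjoint sets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:load}]
Write $\Lambda=\sum_FL(F)$. Suppose that a closed walk $z$ has $z_i=z_j$ at distinct positions $i$ and $j$. Then $j\neq i+1$, so $z_i$ is one of the at most $2m-2$ vertices fixed by the fibre of $z$ at the edge $\{i,i+1\}$. Consequently, the non-injective closed walks weigh at most $2m\Lambda$ in total.

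For the injective ones we use Lemma \ref{lem:disjoint}. The indices are the maps from column $0$ to $V(G)$ together with the maps from column $1$ to $V(G)$, so $N=2n^m$. Let $V_a$ be the image of $a$. If $a$ and $b$ are the restrictions of an injective closed walk $z$ to the two columns, put $M(a,b)=M(b,a)=w(z)$. All other entries of $M$ are zero.

A sequence $(a^j)$ as in Lemma \ref{lem:disjoint} alternates between the two columns, and we may assume that $a^0$ is defined on column $0$. The map $(i,j)\mapsto a^j(i,j\bmod2)$ would then be an injective homomorphism from $T$ to $G$. Since $G$ is $T$-free, we conclude that $\sum_{a,b}M(a,b)\leq t\sum_a\rho(a)$.

Fix an index $a$. The other column induces a perfect matching in $Z$, and for each edge $e$ of this matching the closed walks extending $a$ are partitioned into fibres at $e$. So $\rho(a)$ is at most the sum of the loads of all these fibres. No fibre is counted for two indices, whence $\sum_a\rho(a)\leq\Lambda$. As $M$ records each injective closed walk twice, we obtain $\sum_zw(z)\leq(2m+t/2)\Lambda\leq\tau\Lambda$.
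\end{proof}

\subsection{Large codegrees: the proof of Lemma \ref{lem:heavy}} \label{sec:heavy}

\begin{proof}[Proof of Lemma \ref{lem:heavy}]
For $v\in V(G)$, let $D_v(x,x')=1$ if $x,x'\in N(v)$ and $d(x,x')>s$, and let $D_v(x,x')=0$ otherwise. Then $Q=\sum_vD_v$, so every $g\in\mathbb{R}^{V(G)}$ satisfies
$$|g^{\mathsf T}Qg|\leq\sum_v\|D_v\|\sum_{x\in N(v)}g(x)^2\leq\Delta\max_v\|D_v\|\sum_xg(x)^2.$$
It therefore suffices to fix $v$ and prove that $D=D_v$ satisfies $\|D\|^2\leq4m\tau\Delta^2/s$.

Let $f(x,x')=1/d(x,x')$ if $D(x,x')=1$, and let $f(x,x')=0$ otherwise. Note that $f\leq1/s$ and $f(x,x')d(x,x')=D(x,x')$. Give the closed walk $x_1y_1\dots x_my_m$ the weight $\prod_{i=1}^mf(x_i,x_{i+1})$, where $x_{m+1}=x_1$. Summing first over the $y_i$, we find that the total weight is $\tr D^m$. This is at least $\|D\|^m$, as $m$ is even.

A fibre $F$ at the edge $x_my_m$ is determined by a walk $x_1y_1\dots x_{m-1}y_{m-1}$. Put $\omega=\prod_{i=1}^{m-2}f(x_i,x_{i+1})$. For any vertex $u$, the members of $F$ with $x_m=u$ weigh at most $\omega f(x_{m-1},u)D(u,x_1)\leq\omega/s$ in total, while those with $y_m=u$ weigh at most $\omega\sum_{x\in N(y_{m-1})}f(x_{m-1},x)/s$. Hence
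$$L(F)\leq\frac\omega s\Big(1+\sum_{x\in N(y_{m-1})}f(x_{m-1},x)\Big).$$
Summing the right-hand side over $y_{m-1}\in N(x_{m-1})$ gives at most
$$\frac\omega s\Big(\Delta+\sum_xD(x_{m-1},x)\Big)\leq\frac{2\Delta\omega}{s}.$$
The sum of $\omega$ over all walks $x_1y_1\dots x_{m-1}$ is the sum of the entries of $D^{m-2}$. This is at most $\Delta\|D\|^{m-2}$, because $D$ is supported on $N(v)\times N(v)$. So the loads at the edge $x_my_m$ add up to at most $2\Delta^2\|D\|^{m-2}/s$.

The weights are invariant under rotation by two steps and under the reflection fixing the position of $x_1$, so the same bound holds at every edge of $Z$. By Lemma \ref{lem:load},
$$\|D\|^m\leq\tau\cdot2m\cdot\frac{2\Delta^2\|D\|^{m-2}}{s},$$
which is the required estimate.
\end{proof}

\section{Concluding remarks}

Janzer \cite{JanRainbow} proved that for every even $r$ and every $\eps>0$ some $r$-regular graph has Tur\'an number $O(n^{2-2/r+\eps})$, and he conjectured the same for odd $r\geq3$. Theorem \ref{thm:janzer} is the case $r=3$. For odd $r\geq5$, Hunter, B.~Janzer, O.~Janzer and Sudakov \cite{HJJS} recently obtained this bound for a finite family of graphs of minimum degree at least $r$. As far as we know, the problem for a single $r$-regular graph is still open. Lemma \ref{lem:disjoint} makes no reference to the structure of $T_{m,\ell}$, so it applies to any graph assembled from a cyclic sequence of bounded pieces. What would be needed for larger $r$ is a suitable such graph, together with an analogue of Lemma \ref{lem:heavy}.

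\end{document}
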